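\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\solP}{\mathcal{P}}

\title{Divergence-free drifts decrease concentration:\\ a proof without splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hess-Childs, Raqu\'epas, and Rowan: if a solution to an advection-diffusion equation on $\R^d$ with divergence-free drift starts out less concentrated than a symmetric decreasing solution to the heat equation, then it remains so. The proof applies directly to bounded measurable drifts and to measure data, with no operator splitting and no approximation of the drift or of the data. It consists of checking that a single function of time is nonincreasing.
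\end{abstract}

\section{Introduction}

In this paper, we revisit the comparison between nonnegative solutions on $\R^d$ to
\[
\begin{cases}
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0\\
\theta(0,\,\cdot\,)=\mu
\end{cases}
\quad\text{and}\qquad
\begin{cases}
\partial_t\varphi-\Delta\varphi=0\\
\varphi(0,\,\cdot\,)=\nu,
\end{cases}
\]
where the time-dependent drift $u$ is bounded and divergence-free. Hess-Childs, Raqu\'epas, and Rowan~\cite{HRR} proved that such a drift cannot help $\theta$ to concentrate. For instance, when $\mu=\nu=\delta_0$, no set receives more mass from $\theta$ than the centered ball of the same volume receives from the heat kernel. Our purpose is to give a simpler proof of their theorem in its full generality.

\subsection{Statement of the main result}

We write $\mathcal{M}_+(\R^d)$ for the finite positive Borel measures and $L^1_+(\R^d)$ for the nonnegative integrable functions, and we identify a density with its measure. The volume of a set $E$ is $|E|$. A \emph{centered ball} is a bounded open ball, possibly empty, with center at the origin.

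\begin{definition}
The \emph{modulus of absolute continuity} of $\mu\in\mathcal{M}_+(\R^d)$ is
\[
C_\mu(\alpha):=\sup\{\mu(E): E\text{ Borel},\ |E|=\alpha\},\qquad \alpha\in[0,\infty).
\]
The relation $\mu\preceq\nu$, read ``$\mu$ is less concentrated than $\nu$'', means that $C_\mu\le C_\nu$ everywhere.
\end{definition}

\begin{definition}
A nonincreasing function of $|x|$ is called \emph{symmetric decreasing}. The same term is used for a measure which is the sum of such a density and a nonnegative multiple of $\delta_0$.
\end{definition}

\begin{definition}
The operator $\e^{t\Delta}$ is convolution with the heat kernel $\Phi_t$. By $\theta_t=\solP^u_t\mu$ we mean the usual solution to the advection-diffusion equation. It is a weakly continuous curve with $\theta_0=\mu$, consisting for $t>0$ of nonnegative densities of mass $\mu(\R^d)$, which solves $\partial_t\theta=\Delta\theta-\nabla\cdot(u\theta)$ in the sense of distributions.
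\end{definition}

We use the equation only in its Duhamel form, obtained by testing against solutions to the backward heat equation: with $u_r:=u(r,\,\cdot\,)$,
\begin{equation}\label{eq:duhamel}
\theta_t=\e^{(t-s)\Delta}\theta_s-\int_s^t\e^{(t-r)\Delta}\nabla\cdot(u_r\theta_r)\dd r,\qquad 0\le s<t.
\end{equation}
The result to be proved is~\cite[Theorem~1.7]{HRR}.

\begin{theorem}\label{thm:main}
Suppose that $u:[0,\infty)\times\R^d\to\R^d$ is bounded, measurable, and divergence-free, and that $\mu,\nu\in\mathcal{M}_+(\R^d)$ satisfy $\mu\preceq\nu$ with $\nu$ symmetric decreasing. Then, for every $t\ge0$,
\[
\solP^u_t\mu\preceq\e^{t\Delta}\nu .
\]
\end{theorem}

For the resulting sharp bounds on $L^p$ norms, variance, and entropy, see~\cite[Section~4]{HRR}.

\section{Discussion and background}

\subsection{Motivation and interpretation}

Fix a final time $t>0$ and a centered ball $B$. Run the equation with drift up to time $s$, replace $\theta_s$ by its symmetric decreasing rearrangement $\theta_s^*$, and let it diffuse freely for the remaining time. The mass that ends up in $B$ is
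\begin{equation}\label{eq:J}
J(s):=\int_B\e^{(t-s)\Delta}(\theta_s^*)\dd x,\qquad 0<s\le t.
\end{equation}
We show that $J$ is nonincreasing: \emph{the later the switch, the less mass reaches $B$.} Theorem~\ref{thm:main} follows by comparing $s=t$ with $s\to0$.

\subsection{Symmetric decreasing rearrangements}

If $|E|<\infty$, let $E^*$ be the centered ball of volume $|E|$. For $f\in L^1_+(\R^d)$, set
\[
f^*:=\int_0^\infty\indc_{\{f>\lambda\}^*}\dd\lambda .
\]
This function is symmetric decreasing, and its superlevel sets have the same volumes as those of $f$. As centered balls are nested,
\begin{equation}\label{eq:contraction}
\|f^*-g^*\|_{L^1}=\int_0^\infty\big||\{f>\lambda\}|-|\{g>\lambda\}|\big|\dd\lambda\le\|f-g\|_{L^1}.
\end{equation}
As in~\cite{HRR}, the geometric input is the following classical result~\cite[Theorem~3.7]{LL}. We use it once.

\begin{theorem}[Riesz rearrangement inequality]\label{thm:riesz}
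For all $f,g,h\in L^1_+(\R^d)$,
\[
\iint f(x)g(x-y)h(y)\dd x\dd y\le\iint f^*(x)g^*(x-y)h^*(y)\dd x\dd y.
\]
\end{theorem}

\subsection{Related literature on PDE and rearrangements}

The closest earlier works are~\cite{HRR} and that of Gallagher, Gallay, and Lions~\cite{GGL}. In Section~4 of the latter, the relation $\solP_t^uf\preceq\e^{t\Delta}(f^*)$ is proved for smooth drifts and continuous, rapidly decaying data, building on Alvino, Lions, and Trombetti~\cite{ALT}. Both~\cite{GGL} and~\cite{HRR} alternate transport and diffusion steps and appeal to a Trotter product formula. Symmetrizing at a time $s>0$ and then sending $s\to0$, as we do, is also how~\cite[Section~5]{GGL} reaches a Dirac initial datum.

A different approach, due to Bandle~\cite{Ban} and developed by Mossino and Rakotoson~\cite{MR}, derives a differential inequality for the mass of the rearranged solution in balls, using the coarea formula and the isoperimetric inequality. Proposition~\ref{prop:step} below is a difference-quotient form of that inequality. The idea of obtaining such inequalities by freezing an extremal set and applying a rearrangement inequality at small scales comes from Baernstein's theory of the star function~\cite{Bae}. That an incompressible drift disappears upon integration over a superlevel set is also well known; see~\cite{INRZ} for its use in the symmetrization of exit times. Finally, pairing with a backward heat flow is a standard duality device. Our contribution is to combine these ideas into an argument that needs no regularity of the drift or of the data.

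\subsection{Overview of the argument}

The mass of $\theta_s^*$ in a centered ball equals the mass of $\theta_s$ in a superlevel set $E$. We freeze $E$ and go back in time by $\tau$ using~\eqref{eq:duhamel}. The Riesz inequality handles the diffusion term. The drift term is $o(\tau)$, because $\indc_E\nabla\theta_s$ is a gradient and is therefore orthogonal to \emph{every} bounded divergence-free field. It thus does not matter how roughly $u$ varies in space or time. Averaging over balls then shows that $J$ is nonincreasing.

Operator splitting, by contrast, needs a drift that generates a flow. The proof in~\cite{HRR} accordingly passes through three approximations: the Trotter limit for autonomous Lipschitz drifts, a mollification and time discretization of the drift justified by a stability estimate, and a regularization of the data. The last also relies on extending rearrangements and the Riesz inequality to measures. None of these steps occurs below. The one smoothing property we need, continuity of $\theta$ in $W^{1,1}$ at positive times, comes from Picard iteration and is proved at the end.

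\section{Proof of Theorem~\ref{thm:main}}

Throughout, $\theta_t=\solP^u_t\mu$. After changing $u$ on a null set of times, we may assume that every $u_r$ is divergence-free and bounded by $\|u\|_{L^\infty}$. We begin with the bathtub principle and the cancellation that comes with it.

\begin{lemma}\label{lem:bathtub}
Let $f\in W^{1,1}(\R^d)$ be nonnegative and let $A$ be a centered ball. There is a Borel set $E$ with $|E|=|A|$ such that
\[
\int_Ef\dd x=\int_Af^*\dd x=C_f(|A|)
\qquad\text{and}\qquad
\int_Ev\cdot\nabla f\dd x=0
\]
for every bounded divergence-free $v:\R^d\to\R^d$.
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. Let $h\ge0$ be the value of $f^*$ on $\partial A$, so that $\{f^*>h\}\subseteq A\subseteq\{f^*\ge h\}$. Then $|\{f>h\}|\le|A|\le|\{f\ge h\}|$, and we can choose $E$ of volume $|A|$ with $\{f>h\}\subseteq E\subseteq\{f\ge h\}$. Every Borel set $F$ of volume $|A|$ satisfies
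\[
\int_Ff\dd x\le h|A|+\int(f-h)_+\dd x=h|A|+\int(f^*-h)_+\dd x=\int_Af^*\dd x,
\]
with equality for $F=E$. This is the first claim.

By the chain rule for Sobolev functions~\cite[Lemmas~7.6 and~7.7]{GT}, we have $\nabla(f-h)_+=\indc_{\{f>h\}}\nabla f$, and $\nabla f=0$ almost everywhere on $\{f=h\}$. Hence $\indc_E\nabla f$ is the gradient of $(f-h)_+\in W^{1,1}$. The second claim follows because $C_c^\infty$ is dense in $W^{1,1}$.
\end{proof}

\subsection{Monotonicity at positive times}

We rely on two propositions, both proved in Subsection~\ref{ss:proofs}. The first is routine. The second is the heart of the argument, and says that $\theta^*$ is a subsolution to the heat equation when tested on centered balls.

\begin{proposition}\label{prop:regularity}
The curve $s\mapsto\theta_s$ is continuous from $(0,\infty)$ to $W^{1,1}(\R^d)$, and $\|\theta_s-\e^{s\Delta}\mu\|_{L^1}\to0$ as $s\to0$.
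\end{proposition}

\begin{proposition}\label{prop:step}
Fix $s>0$. For $0<\tau\le s/2$ and a centered ball $A$, let
\[
q_\tau(A):=\frac1\tau\int_A\big(\theta_s^*-\e^{\tau\Delta}(\theta_{s-\tau}^*)\big)\dd x.
\]
Then $q_\tau(A)$ is bounded above uniformly in $\tau$ and $A$, and $\limsup_{\tau\to0}q_\tau(A)\le0$ for each $A$.
\end{proposition}

Fix $t>0$ and a centered ball $B$. For $0<s\le t$, the function $\psi_s:=\e^{(t-s)\Delta}\indc_B$ is radial and integrable, with values in $[0,1]$. It is also symmetric decreasing. Indeed, for $s<t$ and $x_1\ge0$, each chord $(-a,a)\times\{y'\}$ of $B$ contributes $\Phi_{t-s}(x_1+a,y')-\Phi_{t-s}(x_1-a,y')\le0$ to $\partial_1\psi_s(x_1,0)$. Thus the sets $A_{s,\lambda}:=\{\psi_s>\lambda\}$, $0<\lambda<1$, are centered balls. By Fubini's theorem, every finite signed measure $\rho$ satisfies
\begin{equation}\label{eq:layers}
(\e^{(t-s)\Delta}\rho)(B)=\int\psi_s\dd\rho=\int_0^1\rho(A_{s,\lambda})\dd\lambda .
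\end{equation}

\begin{proposition}\label{prop:monotone}
The function $J$ defined in~\eqref{eq:J} is nonincreasing on $(0,t]$.
\end{proposition}

\begin{proof}
Let $s\in(0,t]$ and take $\rho=\theta_s^*-\e^{\tau\Delta}(\theta_{s-\tau}^*)$ in~\eqref{eq:layers}. By Proposition~\ref{prop:step} and Fatou's lemma,
\begin{equation}\label{eq:dini}
\limsup_{\tau\downarrow0}\frac{J(s)-J(s-\tau)}{\tau}
=\limsup_{\tau\downarrow0}\int_0^1q_\tau(A_{s,\lambda})\dd\lambda\le0.
\end{equation}
Moreover, $J$ is continuous, by Proposition~\ref{prop:regularity}, \eqref{eq:contraction}, and the strong continuity of the heat semigroup on $L^1$. Given $\varepsilon>0$ and $[a,b]\subset(0,t]$, \eqref{eq:dini} prevents $J(s)-\varepsilon s$ from attaining its maximum over $[a,b]$ at any $s>a$. Hence $J(b)\le J(a)+\varepsilon(b-a)$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Passage to the initial time}

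\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $t=0$ there is nothing to prove, so let $t>0$ and $B$ be as above. Let $A$ be a nonempty centered ball, let $0<s<t$, and let $E$ be given by Lemma~\ref{lem:bathtub} for $\theta_s$ and $A$. Since $\mu\preceq\nu$ and $\nu$ is symmetric decreasing, every translate of $E$ satisfies $\mu(E-y)\le C_\nu(|A|)=\nu(A)$. Writing $\varepsilon_s:=\|\theta_s-\e^{s\Delta}\mu\|_{L^1}$, we obtain
\[
\int_A\theta_s^*\dd x=\int_E\theta_s\dd x\le\int\mu(E-y)\,\Phi_s(y)\dd y+\varepsilon_s\le\nu(A)+\varepsilon_s .
\]
The resulting bound also holds for $A=\emptyset$. Now use Lemma~\ref{lem:bathtub}, Proposition~\ref{prop:monotone}, and~\eqref{eq:layers} with $\rho=\theta_s^*-\nu$, in that order:
\[
C_{\theta_t}(|B|)=J(t)\le J(s)\le\int_B\e^{(t-s)\Delta}\nu\dd x+\varepsilon_s .
\]
As $s\to0$, Proposition~\ref{prop:regularity} shows that the right-hand side tends to $\int_B\e^{t\Delta}\nu\dd x\le C_{\e^{t\Delta}\nu}(|B|)$. Since $|B|\in[0,\infty)$ is arbitrary, the theorem follows.
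\end{proof}

\subsection{Proofs of Propositions~\ref{prop:regularity} and~\ref{prop:step}}\label{ss:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
Let $Y$ be either $L^1$ or $W^{1,1}$. Since $\|\nabla\Phi_\sigma\|_{L^1}=c_d\,\sigma^{-1/2}$, there is a constant $K=K(d,\|u\|_{L^\infty})$ such that
\begin{equation}\label{eq:smoothing}
\|\e^{\sigma\Delta}\nabla\cdot(u_rf)\|_Y\le K\sigma^{-1/2}\|f\|_Y,\qquad0<\sigma\le1.
\end{equation}
For $Y=L^1$, put the divergence on the heat kernel. For $Y=W^{1,1}$, use $\nabla\cdot(u_rf)=u_r\cdot\nabla f\in L^1$ and put the outer gradient on the heat kernel. The case $Y=L^1$ and~\eqref{eq:duhamel} give $\|\theta_s-\e^{s\Delta}\mu\|_{L^1}\le2K\mu(\R^d)\sqrt s$ for $s\le1$, which is the second claim.

Choose $T\in(0,1]$ with $\pi K\sqrt T<1$. By~\eqref{eq:smoothing} and the identity $\int_0^s(s-r)^{-1/2}r^{-1/2}\dd r=\pi$, the map
\[
(\mathcal{T}f)_s:=\e^{s\Delta}\mu-\int_0^s\e^{(s-r)\Delta}\nabla\cdot(u_rf_r)\dd r
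\]
is a strict contraction in the norm $\sup_{0<s\le T}\sqrt s\,\|f_s\|_Y$, for either choice of $Y$. It preserves the Banach space of continuous curves $(0,T]\to W^{1,1}$ of finite norm. Indeed, $s\mapsto\e^{s\Delta}\mu$ is such a curve, the integral over $(0,s-\delta)$ is continuous in $s$ by dominated convergence, and the rest of the integral is $O(\sqrt\delta)$ locally uniformly in $s>0$. So $\mathcal T$ has a fixed point in this space. As $\mathcal T\theta=\theta$, the contraction property for $Y=L^1$ shows that this fixed point is $\theta$.

Finally, $T$ does not depend on the datum. Restarting~\eqref{eq:duhamel} from any $s_0\ge0$ therefore gives continuity in $W^{1,1}$ on $(s_0,s_0+T]$, and hence on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $E$ be given by Lemma~\ref{lem:bathtub} for $\theta_s$ and $A$; it does not depend on $\tau$. By that lemma and by Theorem~\ref{thm:riesz} applied to $\indc_E$, $\Phi_\tau$, and $\theta_{s-\tau}$,
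\[
\int_A\theta_s^*\dd x=\int_E\theta_s\dd x
\qquad\text{and}\qquad
\int_A\e^{\tau\Delta}(\theta_{s-\tau}^*)\dd x\ge\int_E\e^{\tau\Delta}\theta_{s-\tau}\dd x .
\]
Set $\chi_r:=\e^{(s-r)\Delta}\indc_E$, so that $0\le\chi_r\le1$. Subtracting and using~\eqref{eq:duhamel}, we find
\[
q_\tau(A)\le\frac1\tau\int_E\big(\theta_s-\e^{\tau\Delta}\theta_{s-\tau}\big)\dd x
=-\frac1\tau\int_{s-\tau}^s\int\chi_r\,u_r\cdot\nabla\theta_r\dd x\dd r .
\]
This is at most $\|u\|_{L^\infty}\max_{s/2\le r\le s}\|\nabla\theta_r\|_{L^1}$, which gives the uniform bound by Proposition~\ref{prop:regularity}.

Lemma~\ref{lem:bathtub} also gives $\int\indc_E\,u_r\cdot\nabla\theta_s\dd x=0$ for every $r$. Subtracting this from the inner integral yields
\[
q_\tau(A)\le\|u\|_{L^\infty}\sup_{s-\tau<r<s}\Big(\|\nabla\theta_r-\nabla\theta_s\|_{L^1}+\|(\chi_r-\indc_E)\nabla\theta_s\|_{L^1}\Big).
\]
As $r\uparrow s$, the first norm tends to zero by Proposition~\ref{prop:regularity}. The second does so by dominated convergence, since $\chi_r\to\indc_E$ almost everywhere. Hence $\limsup_{\tau\to0}q_\tau(A)\le0$.
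\end{proof}

{\small
\begin{thebibliography}{INRZ10}

\bibitem[ALT91]{ALT}
A.~Alvino, P.-L. Lions, and G.~Trombetti.
Comparison results for elliptic and parabolic equations via symmetrization: a new approach.
\emph{Differential Integral Equations}, 4:25--50, 1991.

\bibitem[Bae19]{Bae}
A.~Baernstein II, with D.~Drasin and R.~S. Laugesen.
\emph{Symmetrization in Analysis}.
Cambridge University Press, 2019.

\bibitem[Ban76]{Ban}
C.~Bandle.
On symmetrizations in parabolic equations.
\emph{J. Analyse Math.}, 30:98--112, 1976.

\bibitem[GGL05]{GGL}
I.~Gallagher, Th.~Gallay, and P.-L. Lions.
On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity.
\emph{Math. Nachr.}, 278:1665--1672, 2005. arXiv:math/0410344.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, 2001.

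\bibitem[HRR25]{HRR}
E.~Hess-Childs, R.~Raqu\'epas, and K.~Rowan.
Divergence-free drifts decrease concentration.
arXiv:2503.16723, 2025.

\bibitem[INRZ10]{INRZ}
G.~Iyer, A.~Novikov, L.~Ryzhik, and A.~Zlato\v{s}.
Exit times of diffusions with incompressible drift.
\emph{SIAM J. Math. Anal.}, 42:2484--2498, 2010. arXiv:0911.2294.

\bibitem[LL01]{LL}
E.~H. Lieb and M.~Loss.
\emph{Analysis}, second edition.
American Mathematical Society, 2001.

\bibitem[MR86]{MR}
J.~Mossino and J.-M. Rakotoson.
Isoperimetric inequalities in parabolic equations.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 13:51--73, 1986.

\end{thebibliography}
}

\end{document}
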